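# Certifying Capacity and Gaps for Ranking: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu (2026) compared the competitiveness of Ranking under degree restrictions with the best guarantee that the gain-sharing analysis of Devanur, Jain, and Kleinberg can certify. We give simpler, self-contained proofs of all the main theorems of that paper.

At online degree two, one invariant on connected components gives the exact competitiveness, and a tangent line gives the certifying upper bound together with uniqueness. For large degree, a random instance with an exactly exponential threshold replaces an approximation argument, and an elementary block graph replaces a finite-field construction. We also strengthen the lower bound on the certifying capacity, which makes a separate lower-bound analysis of the competitiveness unnecessary.

## 1 Introduction

**Online matching and Ranking.** In online bipartite matching, the online vertices arrive in a fixed order and are matched irrevocably. Ranking [KVV90] gives each offline vertex $i$ an independent uniform rank $Y_i\in[0,1]$. Call an offline vertex *safe* while it is unmatched. Each arrival takes its safe neighbor of least rank, if it has one. That rank is its *partner rank*, which is set to $1$ if the arrival stays unmatched.

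**The analysis of [DJK13].** Let $\mathcal F$ consist of the nondecreasing right-continuous functions $f:[0,1]\to[0,1]$ with $f(1)=1$. A match between $i$ and an arrival $j$ pays the shares $Z_i=f(Y_i)$ and $Z_j=1-f(Y_i)$. Unmatched vertices get zero. The *score* of an edge is
$$\Phi_G(i,j;f)=\mathbb E[Z_i+Z_j].$$
With $f_\infty(y)=e^{y-1}$, every score is at least $1-1/e$.

**Degree restrictions.** Cohen and Wajc [CW18] and Feng et al. [FLWZ25] bounded the performance of Ranking on regular graphs from above. Bhangale, Chakraborty, and Harsha [BCH25] found the best ratio of any algorithm at online degree two. Xu [Xu26] then studied how much the best $f$ certifies on such classes. To our knowledge, the proofs in [Xu26] are the only ones available for its results.

### 1.1 Certifying Capacity and Gap

Consider the finite instances with online degree at most $d$. Let $\gamma(d)$ be the infimum of $\mathbb E[\text{Ranking}]/\mathrm{OPT}$ over them, and let $\chi(f;d)$ be the infimum of their edge scores. The *certifying capacity* and the *certifying gap* are
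$$\Gamma(d)=\sup_{f\in\mathcal F}\chi(f;d),\qquad \Delta(d)=\gamma(d)-\Gamma(d).$$
Summing scores over a maximum matching shows that $\Delta(d)\ge0$. A tilde marks the same quantities for $d$-regular graphs.

Integrals without limits are over $[0,1]$. We write
$$F(t)=\int_0^tf,\qquad H(t)=F(t)+1-f(t).$$

## 2 Main Contributions

The following statements contain the six theorems of [Xu26, Section 2] at full strength. Our contribution is the proofs and the lower bound in (1). We do not revisit that paper's auxiliary propositions on other function classes.

### 2.1 Bounded Online Degree

**Theorem 1 (Boundary cases; Section 4).** For $f\in\mathcal F$, we have $\chi(f;\infty)=\min H$ and $\chi(f;1)=\int f$. Moreover, $\Gamma(\infty)=\gamma(\infty)=1-1/e$ and $\Gamma(1)=\gamma(1)=1$. The unique optimizers are $f_\infty$ and $f\equiv1$, respectively.

**Theorem 2 (Online degree at most two; Sections 5 and 6).** Let $s$ be the root in $(0,1)$ of $2s^4+2s^3-8s^2-33s+7$. Then
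$$\Gamma(2)=r:=\frac2{3-s}=0.7149\ldots,\qquad \gamma(2)=c:=1-\sum_{k\ge1}2^{-(2^k+k-1)}=0.7177\ldots,$$
so $\Delta(2)=c-r$. The unique optimizer $f^\star$ equals $0$ on $[0,s)$ and $w:=r/(1-s)$ on $[s,1)$.

**Theorem 3 (Large online degree; Sections 7 and 8).** For every $d\ge2$, we have $\Gamma(d)\ge1-\frac1e+\frac1{3ed(d+2)}$. As $d\to\infty$,
$$\frac1{ed^2}-O\Big(\frac{\ln^2d}{d^{5/2}}\Big)\le\Gamma(d)-\Big(1-\frac1e\Big)\le O\Big(\frac{\ln d}{d^2}\Big).\tag{1}$$
The same lower bound holds for $\gamma(d)$. Both $\gamma(d)-(1-1/e)$ and $\Delta(d)$ are at most $\frac1{2ed}+O(d^{-2})$.

**Comparison with [Xu26].** There the term $1/(ed^2)$ is obtained only for $\gamma(d)$, and with error $O(d^{-9/4})$.

### 2.2 Regular Graphs

**Theorem 4 (Two-regular graphs; Section 9).** We have $\tilde\Gamma(2)=3/4$, $\tilde\gamma(2)=119/144$, and $\tilde\Delta(2)=11/144$. The unique optimizer equals $3/4$ on $[0,1)$.

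**Theorem 5 (Large regular degree; Sections 10 and 11).** For every $d\ge2$, we have $\tilde\gamma(d)\ge1-(1-1/d)^d$. As $d\to\infty$,
$$\tilde\Gamma(d)=1-\frac1e+\Big(\frac1{2e}+o(1)\Big)\frac{\ln^2d}{d^2},\qquad\tilde\gamma(d)\to1-\frac1e.$$
Also $\tilde\Delta(d)\to0$ and $\liminf d\,\tilde\Delta(d)\ge1/(2e)$. If $f_d\in\mathcal F$ and $\tilde\Gamma(d)-\tilde\chi(f_d;d)\to0$, then $\|f_d-f_\infty\|_1\to0$.

## 3 Main Challenges and Our Approach

**What is replaced.** The table lists the six technical steps of [Xu26] that we avoid. The proof of Theorem 2 in Sections 5 and 6 can be read on its own.

| Bound | In [Xu26] | Here |
|---|---|---|
| $\Gamma(2)$, lower | Bernstein-coefficient verification of 36 constraints | One estimate and four identities |
| $\Gamma(2)$, upper | Kernel mixture with explicit algebraic weights | A tangent line |
| $\gamma(2)$, lower | State-dependent duals, 66 pairs of states, and a tail analysis | One invariant with three numerical cases |
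| $\Gamma(d)$, upper | Bernstein approximation, coefficient covering, label-gap moments, and residual graphs | Memorylessness of the geometric law |
| $\gamma(d)$, lower | Forward reduction and global loss accounting in rank time | A consequence of (1) |
| $\tilde\gamma(d)$, upper | Finite-field graphs, batch comparison, and degree rounding | An exactly regular block graph and the law of large numbers |

**What is inherited.** We take the following ideas from [Xu26] and reprove what we need about them:

- witness sets, the double-star instances, and the choice of three active constraints;
- the two-threshold estimate and the first perturbation in Section 7;
- the two-pool gadget, the padding trees, and the flattened exponential;
- the arguments of Section 9 and the degree count behind Section 11.1, in condensed form.

The binary trees and their recursion in Section 6 come from [BCH25]. The triangular pattern in Section 11.2 goes back to [KVV90] and is also the starting point in [Xu26]. See [MMMP26] for a recent short analysis of the original, non-regular triangular graph.

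## 4 Basic Estimates and Proof of Theorem 1

We ignore rank ties, which have probability zero.

**Lemma 4.1 (Insertion [DJK13]).** Fix all ranks except $Y_i$. Let $\beta$ be the largest partner rank, in the run on $G-i$, of an arrival adjacent to $i$ in $G$. In the run on $G$, vertex $i$ is matched exactly when $Y_i<\beta$, and no partner rank is larger than in $G-i$. Hence $\Phi_G(i,j;f)\ge\mathbb EH(\beta)$.

*Proof.* The two runs agree until $i$ is selected. By induction, the safe set in $G$ always contains the safe set in $G-i$. ∎

**Lemma 4.2 (Deferred ranks).** Condition on the *transcript* of the first $k$ arrivals, meaning their partners and partner ranks. The ranks of the safe vertices are then independent, and each is uniform on some interval $[\ell,1]$.

*Proof.* The transcript requires of a safe vertex only that its rank exceed the partner ranks of the adjacent arrivals so far. ∎

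**Lemma 4.3.** For every $n$, $t\in[0,1]$, and $f\in\mathcal F$, some instance with all degrees at most $2n$ has an edge of score at most $H(t)+O(n^{-1/3})$. The implied constant is absolute.

*Proof.* Take the complete bipartite graph with $n$ offline vertices and $k=\lceil tn+n^{2/3}\rceil$ arrivals, and an edge at the last arrival. Let $M\sim\mathrm{Bin}(n,t)$ count the ranks that are at most $t$. By symmetry, $\mathbb EZ_i\le F(t)+\mathbb E(k-M)_+/n$. Also $\mathbb EZ_j\le1-f(t)+\Pr[M\ge k]$. Both error terms are $O(n^{-1/3})$, since $\operatorname{Var}M\le n$. ∎

**Lemma 4.4.** Let $\varepsilon\ge0$. If $H\ge1-1/e-\varepsilon$ on $[0,1]$, then $f\le f_\infty+e\varepsilon$ and $\|f-f_\infty\|_1\le7\varepsilon$.

*Proof.* The hypothesis says $f\le1/e+\varepsilon+F$, so Gronwall's inequality gives $f(t)\le(1/e+\varepsilon)e^t$. Moreover, $\int f=H(1)\ge\int f_\infty-\varepsilon$. Thus $\|f-f_\infty\|_1\le(2e+1)\varepsilon$. ∎

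*Proof of Theorem 1.* Lemmas 4.1 and 4.3 give $\chi(f;\infty)=\inf H$, and this infimum is attained by lower semicontinuity. For $f_\infty$ we have $H\equiv1-1/e$. Lemma 4.4 with $\varepsilon=0$ shows that no other function does as well. The bound $\gamma(\infty)\le1-1/e$ of [KVV90] is reproved in Section 8.

At degree one, the offline end of every edge is matched, so every score is at least $\int f$. Equality holds at the second of two arrivals adjacent to the same single vertex. Finally, $\int f=1$ only for $f\equiv1$. ∎

## 5 Proof of the Certifying Assertions in Theorem 2

View the instance as a multigraph on the offline vertices. An arrival $uv$ joins its two neighbors, and an arrival with one neighbor is a loop. A vertex is *fresh* until its first arrival.

### 5.1 Witness Sets

Start with $W_v=\{v\}$. At an arrival $uv$, replace both $W_u$ and $W_v$ by their union. These sets do not depend on the ranks. At any given time, put $m_v=|W_v|$ and $q_v=\Pr[v\text{ is safe}]$.

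**Lemma 5.1.**

(a) We have $\Pr[v\text{ is safe},\,Y_v\le y]=q_vy^{m_v}$ and $q_v\le1/m_v$.

(b) Let $u\ne v$. If $W_u$ meets $W_v$, then $u$ and $v$ are never both safe. Otherwise the rank and safety of $u$ are independent of those of $v$, and an arrival $uv$ leaves $u$ safe with probability $q_uq_v\,m_u/(m_u+m_v)$.

*Proof.* A loop leaves its vertex matched. An arrival $uv$ leaves $u$ safe exactly when both ends were safe and $Y_u>Y_v$. By induction, safety of $v$ depends only on the relative order of the ranks in $W_v$, and it forces $Y_v$ to be their maximum. The value of the maximum is independent of the relative order, which gives (a).

In any run, consider the family of sets $W_v$ with $v$ safe. An arrival deletes one member, merges two members, or changes nothing. The members therefore stay pairwise disjoint. Finally, disjoint witness sets give independence, and the formula in (b) then follows from (a). ∎

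### 5.2 Reduction to Double Stars

For integers $m,n\ge1$, define
$$\Phi_{m,n}(f)=\frac{m+n-1}{mn}+\int\Big(1-y^{m-1}-y^{n-1}+\frac{y^{m+n-1}}m\Big)f(y)\,dy.$$

**Lemma 5.2.** We have $\chi(f;2)=\min\{\int f,\ \inf_{m,n}\Phi_{m,n}(f)\}$.

*Proof.* Fix an edge $(u,j)$ and delete the arrivals after $j$, which cannot raise its score. The variable $X=Z_u+Z_j-f(Y_u)$ is nonnegative unless $j=uv$ finds both ends safe. If this has probability zero, the score is at least $\int f$.

Otherwise we are in the independent case of Lemma 5.1. Put $m=m_u$ and $n=m_v$, evaluated just before $j$. If neither end is safe, then $X=0$. Given that only $u$, only $v$, or both are safe, the mean of $X$ is respectively
$$A=\int my^{m-1}(1-f),\qquad B=\int ny^{n-1}(1-f),$$
$$D=A+\int ny^{n-1}(1-y^m)(1-f)-\frac m{m+n}.$$
Since $A,B\ge0$, $q_u\le1/m$, and $q_v\le1/n$,
$$\mathbb EX=q_uq_v\Big[\Big(\frac1{q_v}-1\Big)A+\Big(\frac1{q_u}-1\Big)B+D\Big]\ge q_uq_v\big[(n-1)A+(m-1)B+D\big].$$
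The right side equals $mnq_uq_v\,(\Phi_{m,n}(f)-\int f)$. As $mnq_uq_v\le1$, the score is at least $\min\{\int f,\Phi_{m,n}(f)\}$.

Two loops at one vertex realize $\int f$. To realize $\Phi_{m,n}(f)$, join $u$ to $m-1$ fresh vertices and $v$ to $n-1$ others before the arrival $uv$. Then $q_u=1/m$ and $q_v=1/n$. ∎

### 5.3 The Lower Bound

The quartic defining $s$ decreases on $[0,1]$ and changes sign between $0.2$ and $0.203$. Hence
$$0.2<s<0.203,\qquad\kappa:=\frac1w-1=\frac{1-4s+s^2}2>0.114.$$
We have $\int f^\star=r$. With $N=m+n$, integration gives
$$Q_{m,n}:=\frac{mn}w\big(\Phi_{m,n}(f^\star)-r\big)=\kappa(N-1)+ms^n+ns^m-\frac{m+ns^N}N.$$

We show that $Q_{m,n}\ge0$. Since $Q_{n,m}-Q_{m,n}=(m-n)(1-s^N)/N$, we may assume $m\ge n$. Dropping the term $ns^m-ns^N/N\ge0$, we see that $Q_{m,n}\ge0$ whenever
$$\kappa\,\frac{N(N-1)}m+Ns^n\ge1.$$
The left side is at least $9\kappa$ if $n\ge3$, at least $7\kappa+6s^2$ if $n=2$ and $m\ge4$, and at least $4(\kappa+s)$ if $n=1$ and $m\ge3$. All three numbers exceed $1$. The four remaining pairs give
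$$\begin{aligned}
Q_{1,1}&=0,\\
3Q_{2,1}&=(1-s)(1-5s+s^2)>0,\\
2Q_{2,2}&=(1-s)(2-10s+s^2+s^3)>0,\\
5Q_{3,2}&=(1-s)(2s^4+2s^3-8s^2-33s+7)=0.
\end{aligned}$$
Thus $\chi(f^\star;2)=r$.

### 5.4 The Upper Bound and Uniqueness

Suppose that $f\in\mathcal F$ and $\chi(f;2)\ge r$. We show that $f=f^\star$.

Put $p(y)=y^2-y^4/3$. Then
$$\Phi_{1,1}(f)=1-\int(1-y)f,\qquad \Phi_{1,1}(f)+\Phi_{3,2}(f)=\frac53-\int pf.$$
Since $\int f^\star=\Phi_{1,1}(f^\star)=\Phi_{3,2}(f^\star)=r$, Lemma 5.2 yields
$$\int f\ge\int f^\star,\qquad\int(1-y)f\le\int(1-y)f^\star,\qquad\int pf\le\int pf^\star.\tag{2}$$
By the first inequality, the other two persist when $f$ and $f^\star$ are normalized to probability densities.

A nondecreasing density is a mixture of uniform densities on intervals $[X,1]$, as one sees by slicing its graph horizontally (Khintchine's representation). For $f^\star$ we have $X=s$. The means of $1-y$ and $p(y)$ on $[x,1]$ are $(1-x)/2$ and
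$$L(x)=\frac{4+4x+4x^2-x^3-x^4}{15}.$$
So the variable $X$ for $f$ satisfies $\mathbb EX\ge s$ and $\mathbb EL(X)\le L(s)$. On the other hand, $L'(s)>0$ and
$$L(x)-L(s)-L'(s)(x-s)=\frac{(x-s)^2}{15}\big(4-x-x^2-2s-2sx-3s^2\big).$$
The last factor is positive on $[0,1]$, so taking expectations forces $X=s$ almost surely.

Thus $f=\lambda f^\star$ almost everywhere, and (2) gives $\lambda=1$. Right-continuity gives $f=f^\star$. ∎

## 6 Proof of the Competitiveness Assertion in Theorem 2

At any time, define the *deficit* of a connected component $C$ of the multigraph by
$$b(C)=c\,|C|-\mathbb E[\text{number of matched vertices of }C].$$
We will show that the deficit never exceeds the safety probability of any vertex of $C$. An arrival that closes a cycle then pays it off in full.

### 6.1 An Invariant for Components

For $m$ a power of two, let
$$a_m=2^{1-m},\qquad\varphi_m=\sum_{k\ge1}2^{-k}a_{2^km}.$$
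Then $\varphi_1=1-c$, $a_{2m}=a_m^2/2$, and $\varphi_{2m}=2\varphi_m-a_{2m}$. Also set
$$a_3=\tfrac16,\qquad\varphi_3=\varphi_1+\varphi_2-\tfrac13.$$
Since $\varphi_1>0.282$ and $\varphi_2>0.064$, we have $\varphi_3>1/80$. For all these indices, $\varphi_m\ge a_m^2/4$.

Call a vertex $v$ of a component $C$

- *slack* if $b(C)\le q_v/2$;
- *tight* if $m=m_v$ is $3$ or a power of two, $q_v\ge a_m$, and $b(C)\le a_m-\varphi_m$.

Either condition implies $b(C)\le q_v$.

**Lemma 6.1.** At all times, every vertex is slack or tight. Every component has deficit at most $c$, and at most $0$ if it contains a cycle or a loop.

*Proof.* Initially every deficit is $c$ and every vertex is tight.

An arrival at $u$ is matched with probability at least $q_u$. If it lies within one component, the deficit therefore drops to at most $0$, and all vertices of that component become slack.

Now let $uv$ join two components with deficits $b_1$ and $b_2$. By independence, the new deficit is
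$$b=b_1+b_2-(q_u+q_v-q_uq_v)\le\min\{b_1,b_2\}.$$
This preserves the deficit bounds and the status of every vertex other than $u$ and $v$.

*One end, say $u$, was slack.* A fresh vertex is not slack, because $c>1/2$. So $q_u\le1/2$ and $b_1\le1/4$. If $v$ is fresh, then $b=b_1+c-1<0$. Otherwise $q_v\le1/2$, and $b\le b_1-q_u(1-q_v)\le0$. Either way, both ends become slack.

*Both ends were tight,* with witness sizes $m\le n$. The expression $q_u+q_v-q_uq_v$ is nondecreasing in each variable. Together with Lemma 5.1, this bounds $b$ and the new safety probability $q'$ of either end:
$$b\le a_ma_n-\varphi_m-\varphi_n,\qquad q'\ge\frac m{m+n}\,a_ma_n.\tag{3}$$
If $m=n$ is a power of two, or if $(m,n)=(1,2)$, the right sides equal $a_{m+n}-\varphi_{m+n}$ and $a_{m+n}$. Both ends are then tight. If $a_n\le a_m/4$, then $b\le0$.

The values $a_1,a_2,a_3,a_4,a_8,\ldots$ are $1,\frac12,\frac16,\frac18,\frac1{128},\ldots$, so only three pairs remain:

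| $(m,n)$ | $b$ is at most | $q'/2$ is at least |
|---|---|---|
| $(2,3)$ | $\frac1{12}-\frac1{16}-\frac1{80}=\frac1{120}$ | $\frac1{60}$ |
| $(3,3)$ | $\frac1{36}-\frac2{80}=\frac1{360}$ | $\frac1{144}$ |
| $(3,4)$ | $\frac1{48}-\frac1{80}-\frac1{256}=\frac{17}{3840}$ | $\frac1{224}=\frac{17}{3808}$ |

In each case both ends become slack. ∎

### 6.2 The Exact Value

A tree component on $n$ vertices has $n-1$ arrivals, so its optimum is at most $n-1$. By Lemma 6.1, its expected matching size is at least $c(n-1)$. Any other component has optimum at most $n$ and expected matching size at least $cn$. Hence $\gamma(2)\ge c$.

Conversely, let $T_1$ be a single vertex. Form $T_{2m}$ by joining the roots of two copies of $T_m$ and keeping one of them as the root. Equality holds in (3) at each step. After a final loop at the root, $T_m$ has optimum $m$ and expected matching size $cm+\varphi_m$. Letting $m\to\infty$ gives $\gamma(2)\le c$ and completes the proof of Theorem 2. ∎

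## 7 Proof of the Certifying Bounds in Theorem 3

### 7.1 Two Thresholds

Fix an edge $(i,j)$ and run Ranking on $G-i$. Let $\tau$ be the partner rank of $j$. Let $\alpha$ be the largest partner rank of an earlier neighbor of $i$, or $0$ if there is none. Let $V\le d-1$ count the safe neighbors of $j$ when it arrives.

In $G$, Lemma 4.1 gives $Z_j\ge1-f(\tau)$. Also, $i$ is matched if $Y_i<\alpha$, and $j$ takes $i$ if $\alpha<Y_i<\tau$. Therefore
$$\Phi_G(i,j;f)\ge\mathbb E\big[1+F(\alpha)-(1-(\tau-\alpha)_+)f(\tau)\big].\tag{4}$$
For $f=f_\infty$, the bracket equals $1-1/e+S$, where
$$S=e^{\alpha-1}-(1-(\tau-\alpha)_+)e^{\tau-1}\ge\begin{cases}e^{\alpha-1}(\tau-\alpha)^2/2,&\tau\ge\alpha,\\(\alpha-\tau)/e,&\tau<\alpha.\end{cases}\tag{5}$$

**Lemma 7.1.** With $\sigma=e^{\alpha-1}(1-\alpha)^2$, we have $\mathbb ES\ge\mathbb E[\sigma/(V^2+4V+2)]$.

*Proof.* Condition on the transcript before $j$, which fixes $\alpha$ and $V$. The cases $\alpha=1$ and $V=0$ follow directly from (5). Otherwise put $p=\Pr[\tau<\alpha]$ and $M=(V+1)(V+2)$, and apply Lemma 4.2.

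Given $\tau\ge\alpha$, the variable $\tau$ dominates the minimum of $V$ independent uniforms on $[\alpha,1]$. So $(\tau-\alpha)^2$ has conditional mean at least $2(1-\alpha)^2/M$.

Below $\alpha$, the density of $\tau$ is at most $V/(1-\alpha)$. So $\mathbb E(\alpha-\tau)_+\ge p^2(1-\alpha)/(2V)$.

Since $(1-\alpha)/e\ge\sigma$, the conditional mean of $S$ is at least
$$\sigma\Big(\frac{1-p}M+\frac{p^2}{2V}\Big)\ge\frac\sigma M\Big(1-\frac V{2M}\Big)\ge\frac\sigma{M+V}.\qquad∎$$

### 7.2 The Lower Bounds

For a smooth function $\psi$ with $\psi(1)=0$, take
$$f=f_\infty+g,\qquad g(y)=e^{y-1}\Big(\psi(y)-\int_y^1\psi\Big).$$
An antiderivative of $g$ is $-e^{y-1}\int_y^1\psi$. So if $f\in\mathcal F$, then (4) reads
$$\Phi_G(i,j;f)\ge1-\frac1e+\frac1e\int\psi+\mathbb E\big[S+\eta-e^{\alpha-1}\psi(\alpha)\big],\tag{6}$$
where $\eta=g(\alpha)-(1-(\tau-\alpha)_+)g(\tau)$.

**Every $d\ge2$.** Take $\psi=\varepsilon(1-y)^2$ with $\varepsilon=1/(d(d+2))$. Then $g\ge0$, and
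$$g'(y)=-\tfrac\varepsilon3e^{y-1}(1-y)(1+4y+y^2)\in[-\varepsilon e^{y-1},0].$$
Thus $f\in\mathcal F$. Moreover, $\eta\ge0$ when $\tau\ge\alpha$, and $\eta\ge-\varepsilon S$ otherwise. Since $V^2+4V+2\le1/\varepsilon-1$, Lemma 7.1 gives $(1-\varepsilon)\mathbb ES\ge\varepsilon\,\mathbb E\sigma$. The expectation in (6) is therefore nonnegative, and $\Gamma(d)\ge1-1/e+\varepsilon/(3e)$.

**Large $d$.** The improvement comes from the fact that $V$ is usually at most about $d(1-\alpha)$. Take
$$\delta=\frac{\ln d}{\sqrt d},\qquad\psi(y)=\frac1{d^2}\Big(\frac{1-y}{1-y+3\delta}\Big)^2.$$
Then $\psi\le d^{-2}$ and $\int\psi\ge d^{-2}(1-O(\delta\ln d))$. We claim that
$$\mathbb ES\ge\mathbb E[e^{\alpha-1}\psi(\alpha)]-O(d^{-3}).\tag{7}$$
We may assume $\mathbb ES\le d^{-2}$. Then (5) and Markov's inequality give $\Pr[\tau<\alpha-\delta]=O(1/d)$.

For $n$ independent uniforms, the inequality of [DKW56] says that the number of them in $[t,1]$ differs from $n(1-t)$ by more than $x$ for some $t$ with probability $O(e^{-2x^2/n})$. Apply it to the neighbors of $j$ in $G-i$, with $x=\delta d$. All $V$ safe neighbors have rank at least $\tau$. So, outside an event of probability $O(1/d)$,
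$$V+2\le d(1-\tau+\delta)+2\le d(1-\alpha+3\delta).$$
Lemma 7.1 now gives (7).

Both $g$ and $g'$ are $O(d^{-3/2})$, so $f\in\mathcal F$ for large $d$, and $|\eta|=O(d^{-3/2})|\tau-\alpha|$. By (5),
$$|\tau-\alpha|\le1/d+d(\tau-\alpha)^2\le1/d+2edS.$$
Hence $S+\eta\ge(1-O(d^{-1/2}))S-O(d^{-5/2})$. By (7), the expectation in (6) is at least $-O(d^{-5/2})$. This proves the lower bound in (1).

### 7.3 A Memoryless Instance for the Upper Bound

Extend $f$ and $H$ as constants beyond $1$. Since $(e^{-t}F)'=e^{-t}(f-F)$ almost everywhere on $[0,1]$, an exponential variable $T$ of mean $1$ satisfies
$$\mathbb EH(T)=1-1/e\qquad\text{for every }f\in\mathcal F.\tag{8}$$
We build a random instance whose threshold has exactly this law. The following lemma implies the upper bound in (1).

**Lemma 7.2.** For large $d$ there is a random instance $G$, with all degrees on both sides at most $d$, and an edge $(i,j)$ such that for every $f\in\mathcal F$ and uniformly in $y$,
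$$\mathbb E\,\Phi_G(i,j;f)\le1-\frac1e+O\Big(\frac{\ln d}{d^2}\Big),\qquad\Pr[i\text{ unmatched}\mid Y_i=y]\le(1+o(1))y.$$

*Proof.* Let $\rho=d/3$ and $N=\lceil2\log_2d\rceil$. Besides $i$, take offline pools $P$ and $U$ whose sizes are independent Poisson variables of mean $\rho$. Regard their ranks as the points in $[0,1]$ of two independent Poisson processes of rate $\rho$ on $[0,\infty)$. Independently, draw geometric variables $K,K'\ge1$ with means $\rho$ and $2\rho$. In both cases below, $j$ is the last arrival.

*If $K\le N$,* send $K$ arrivals adjacent to $U\cup\{i\}$. Let $T'$ and $T$ be points number $K-1$ and $K$ of the $U$-process, with point number $0$ equal to $0$. Put $X=B=0$.

*If $K>N$,* send, in order,

1. $\min\{K',|P|+|U|\}$ arrivals adjacent to $P\cup U$;
2. one arrival adjacent to $P\cup\{i\}$;
3. $N-2$ arrivals adjacent to $U$;
4. two arrivals adjacent to $U\cup\{i\}$.

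Let $X$ be point number $K'$ of the merged process, and let $B$ be the first $P$-point after $X$. Let $T'$ and $T$ be the $U$-points number $N-1$ and $N$ after $X$.

**The laws of $T$ and $T'$.** Let $\Sigma_k$ denote a sum of $k$ independent exponentials of rate $\rho$. A geometric sum of exponentials is exponential, so $\Sigma_K\sim\mathrm{Exp}(1)$. Likewise, $X\sim\mathrm{Exp}(1)$ in the second case.

Given $K>N$, the variable $K-N$ has the original law of $K$. So $\Sigma_K$ is then an $\mathrm{Exp}(1)$ variable plus an independent $\Sigma_N$, exactly as $T$ is. Thus $T\sim\Sigma_K$, and in the same way $T'\sim\Sigma_{K-1}$. The latter is $0$ with probability $1/\rho$ and is $\mathrm{Exp}(1)$ otherwise. Consequently (8) applies, and
$$\mathbb E[f(T)-f(T')]\le1/\rho.$$

**The score.** Vertex $i$ is matched exactly when $Y_i<\max\{B,T\}$. In particular,
$$\Pr[i\text{ unmatched}\mid Y_i=y]\le\Pr[T\le y]\le y.$$
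Suppose $B\le T$. Unless $B<Y_i<T$, the presence of $i$ does not affect the pool $U$, and $Z_j=1-f(T)$. In the remaining case, $Z_j\le1-f(T')$. Averaging over $Y_i$ bounds $Z_i+Z_j$ by
$$H(T)+(T-B)\big(f(T)-f(T')\big).$$

The event $B>T$ requires the first $N$ points after $X$ to be $U$-points, so it has probability at most $2^{-N}$. Also $\mathbb Ee^{\rho(T-X)/2}\le2^N$ and $B\ge X$, so $\Pr[T-B>4N/\rho]\le2^{-N}$. As $Z_i+Z_j\le2$,
$$\mathbb E\,\Phi_G(i,j;f)\le1-\frac1e+\frac{4N}{\rho^2}+4\cdot2^{-N}.$$

Finally, all degrees are at most $|P|+|U|+N$. Condition on this being at most $d$, an event of probability $1-e^{-\Omega(d)}$. This multiplies both bounds by at most $1+e^{-\Omega(d)}$. ∎

## 8 Proof of the Competitiveness Bounds in Theorem 3

The lower bound follows from (1) and $\gamma(d)\ge\Gamma(d)$. The upper bound is due to Azar, Cohen, and Roytman [ACR17], and we include the short layered argument.

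Start with $d^d$ active offline vertices. In each of $d$ rounds, split the active vertices into groups of $d$, send one arrival adjacent to each group, and retire a uniformly random member of each group. These choices ignore the ranks. At the end, give each active vertex an arrival of its own. The instance has a perfect matching.

A round raises the matched fraction of the active set by at most $1/d$, and the retired and retained parts have the same expected matched fraction. So the expected matched fraction among the vertices retired in round $k$ is at most $k/d$. With $K$ geometric of mean $d$,
$$\gamma(d)\le\frac{\mathbb E\min\{K,d\}}d=1-\Big(1-\frac1d\Big)^d=1-\frac1e+\frac1{2ed}+O(d^{-2}).$$
The bound on $\Delta(d)$ follows, since $\Gamma(d)\ge1-1/e$. ∎

## 9 Proof of the Two-Regular Assertions in Theorem 4

Here the multigraph of Section 5 is a union of cycles, and the optimum is its number $n$ of vertices.

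**Certifying value.** Let $uv$ be the second arrival at $u$. Just before it, $m_u\ge2$ and $q_um_u\le1$. By Lemma 5.1, $u$ stays unmatched with probability at most $q_v/3$. The first arrival at $u$ is always matched, and the second is matched with probability at least $q_v$. With $f=3/4$ on $[0,1)$, both scores at $u$ are therefore at least $\frac34(1-q_v/3)+q_v/4=3/4$.

**Upper bound and uniqueness.** Suppose $\tilde\chi(f;2)\ge3/4$. Grow a path outward by $k$ steps at each end, and then close it into a cycle. By Lemma 5.1(a), the closing arrival is matched with probability at most $2/k$. Letting $k\to\infty$ gives $\int f\ge3/4$.

In the triangle with arrivals $uu',uv,u'v$, the edge from $u$ to the second arrival has score $\Phi_{2,1}(f)=1-\int(y-y^2/2)f$. Hence
$$\frac14\ge\int\Big(y-\frac{y^2}2\Big)f\ge\frac13\int f\ge\frac14.$$
The middle step is Chebyshev's integral inequality for two nondecreasing functions. It is strict unless $f$ is constant almost everywhere. So $f=3/4$ on $[0,1)$.

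**Competitiveness.** An arrival $uv$ can fail only if it is a *peak*, meaning that it is second at both ends. By Lemma 5.1(b), it fails with probability at most
$$(1-q_u)(1-q_v)\le\tfrac12(1-q_u)^2+\tfrac12(1-q_v)^2.$$

From an end $u_1$ of a peak, let $u_{l+1}$ be the other end of the first arrival at $u_l$. Stop at $u_k$ once $u_{k-1}u_k$ is first at both ends. Then $u_1$ is safe before the peak exactly when $Y_{u_k}<\dots<Y_{u_1}$, which has probability $1/k!$.

From any of $u_1,\dots,u_{k-1}$, one recovers $u_1$ by following second arrivals up to the first peak. These sets are therefore disjoint for different peak ends. For $k\ge2$ we have $\frac12(1-1/k!)^2\le\frac{25}{144}(k-1)$, which needs checking only for $k=2,3$. So the expected number of failures is at most $25n/144$.

The instance of [FLWZ25] attains this bound. Take two four-vertex paths, each with its middle arrival first, and join them into an eight-cycle by two final arrivals. Each of these two fails with probability $(5/6)^2$. ∎

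## 10 Proof of the Certifying Assertions in Theorem 5

### 10.1 The Lower Bound

Let $a=(\ln d-2\ln\ln d)/(d-1)$ and $f(y)=e^{\max\{a,y\}-1}$. Then $H\ge0$ everywhere, and on $[a,1]$,
$$H=1-(1-a)e^{a-1}\ge1-\frac1e+\frac{a^2}{2e}.$$
Consider the $d$ neighbors of $i$ in the run on $G-i$. By Lemma 4.2, each has partner rank above $a$ with probability at least $(1-a)^{d-1}$, given the preceding transcript. Therefore
$$\Pr[\beta\le a]\le\exp\big(-d(1-a)^{d-1}\big)=\exp\big(-(1+o(1))\ln^2d\big).$$
Lemma 4.1 now gives the lower bound on $\tilde\Gamma(d)$.

### 10.2 Regularization

Put $h(y)=\min\{1,d(1-y)^{d-1}\}$.

**Lemma 10.1.** Let $d\ge2$. If all degrees of $G$ are at most $d$, then for every edge $(i,j)$,
$$\tilde\chi(f;d)\le\Phi_G(i,j;f)+\int f(y)h(y)\Pr[i\text{ unmatched}\mid Y_i=y]\,dy.$$

*Proof.* First append $d-\deg i$ arrivals, each adjacent to $i$ and to $d-1$ new vertices. If $i$ is still safe and has rank $y$, they match it with probability at most $h(y)$. This raises the score by at most the displayed integral.

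Next take a complete $(d-1)$-ary tree of offline vertices with depth $L$. Working from the leaves up, send one arrival adjacent to each internal vertex and its children. The root stays safe only if the ranks decrease along some path from the root to a leaf. This has probability at most $(d-1)^L/(L+1)!$.

Fill every missing neighbor slot of an arrival with the root of a separate such tree, processed in advance. All online degrees become $d$, and the change in score tends to $0$ as $L\to\infty$.

Finally, take $d$ disjoint copies of the result. For each offline vertex $v$, append $d-\deg v$ arrivals adjacent to the $d$ copies of $v$. The graph is now $d$-regular. None of these arrivals touches a copy of $i$, so the score is unchanged. ∎

### 10.3 Convergence of Optimizers and the Upper Bound

With $y_0=\ln d/(d-1)$, we have $h(y)\le\min\{1,e^{-(d-1)(y-y_0)}\}$. Hence
$$\int y^kh\le(1+o(1))\frac{y_0^{k+1}}{k+1}\qquad(k=0,1,2).$$

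Suppose $\tilde\Gamma(d)-\tilde\chi(f_d;d)\to0$, so that $\tilde\chi(f_d;d)\ge1-1/e-o(1)$. Apply Lemma 10.1 to the instances of Lemma 4.3 with $n=\lfloor d/2\rfloor$. This shows that the function $H$ of $f_d$ is uniformly at least $1-1/e-o(1)$. Lemma 4.4 gives $\|f_d-f_\infty\|_1\to0$, and also $f_d(y)\le1/e+y+o(1)$ uniformly in $y$.

Now choose $f_d$ within $d^{-2}$ of optimal, and average Lemma 10.1 over the instance of Lemma 7.2:
$$\tilde\Gamma(d)-\Big(1-\frac1e\Big)\le O\Big(\frac{\ln d}{d^2}\Big)+(1+o(1))\int yf_dh\le\Big(\frac1{2e}+o(1)\Big)\frac{\ln^2d}{d^2}.\qquad∎$$

## 11 Proof of the Competitiveness Assertions in Theorem 5

By Hall's theorem, a regular bipartite graph has a perfect matching.

### 11.1 The Lower Bound

By regularity, the matching size equals $\sum_i\big(Z_i+\frac1d\sum_{j\sim i}Z_j\big)$. Fix $i$ and all other ranks. By Lemma 4.1, every neighbor of $i$ receives at least $1-f(\beta)$. If $Y_i<\beta$, one of them receives $1-f(Y_i)$. So the conditional mean of the term for $i$ is at least
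$$F(\beta)+1-f(\beta)+\frac{\beta f(\beta)-F(\beta)}d.$$
For $f(y)=\big(\frac{d-1}{d-y}\big)^d$, this expression has derivative zero in $\beta$. It therefore equals $1-f(0)=1-(1-1/d)^d$.

### 11.2 An Exactly Regular Upper Construction

Fix $m\ge3$, let $d\ge m^2$, and put $t=\lfloor d/m^2\rfloor$. Take offline blocks $I_1,\dots,I_m$ and online blocks $J_1,\dots,J_m$, the latter arriving in this order. Each block consists of $2m^2$ numbered groups of $t$ vertices, so its size is at least $d$.

With $x_k=(k-1)(m-k+1)t$, place the following edges:

- for $k<l$, all *forward* edges between each group of $J_k$ and the equally numbered group of $I_l$;
- for $k\ge2$, any $x_k$-regular graph between $J_k$ and $I_{k-1}$;
- any $(d-x_k-(m-k)t)$-regular graph between $J_k$ and $I_k$.

These degrees lie between $0$ and the block size, so circulant graphs will do. Every online degree is $d$. Every offline degree is also $d$, because $x_1=x_{m+1}=0$ and $x_{k+1}-x_k=(m-k)t-(k-1)t$.

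Let
$$\theta_k=\Big(1+\frac1m\Big)\sum_{l=1}^k\frac1{m-l}\quad(0\le k<m),\qquad\theta_k=\infty\quad(k\ge m).$$
Suppose $\theta_k<1$. A group of $J_k$ has $(m-k)t$ forward neighbors, and in expectation $(1+1/m)t$ of them have rank in $(\theta_{k-1},\theta_k]$. The number of groups is fixed. So, with probability tending to $1$ as $d\to\infty$, every such group has at least $t$ of these neighbors.

On that event, every partner rank in $J_k$ is at most $\theta_k$, by induction on $k$. This is trivial if $\theta_k\ge1$. Otherwise, the earlier blocks used only ranks up to $\theta_{k-1}$, and no other group of $J_k$ is adjacent to the given group's forward neighbors. Each of its $t$ arrivals therefore finds a safe neighbor of rank at most $\theta_k$.

A vertex of $I_k$ has no neighbor after $J_{k+1}$. On the same event, it is matched only if its rank is at most $\theta_{k+1}$. Hence
$$\limsup_{d\to\infty}\tilde\gamma(d)\le\frac1m\sum_{k=1}^m\min\{1,\theta_{k+1}\}\ \xrightarrow[m\to\infty]{}\ \int\min\{1,-\ln(1-x)\}\,dx=1-\frac1e.$$

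**The certifying gap.** Both $\tilde\gamma(d)$ and $\tilde\Gamma(d)$ tend to $1-1/e$. The first exceeds this limit by at least $1/(2ed)-O(d^{-2})$, and the second exceeds it by $o(1/d)$. This completes the proof of Theorem 5. ∎

## 12 Conclusion and Future Directions

The degree-two values need only calculations that can be checked by hand, and the large-degree results need only standard probability. Two questions remain from these arguments.

**The logarithm in (1).** The upper bound loses a factor $\ln d$ because the instance waits $N$ steps to ensure $B\le T$. We do not know whether this loss is necessary.

**The gap at large online degree.** By (1), gain sharing already certifies the best known lower bound on $\gamma(d)$ for large $d$. A positive asymptotic lower bound on $\Delta(d)$ will therefore need a better analysis of Ranking itself.
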